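\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\own}{\operatorname{own}}

\begin{document}

\title{Online Metric TSP in Polynomial Space:\\ A Constant Ratio and a Nearly Tight Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Online metric TSP extends online sorting to arbitrary metric spaces. Each of $n$ arriving points must be stored irrevocably in an array, and the cost is the length of the path that visits the points in array order. The known competitive ratios are $O(\log^3 n)$ with linear space and $O(\log n)$ with exponential space. With $n^{1+\eps}$ cells, Azar, Panigrahi, and Vardi proved a deterministic lower bound of $\Omega(1/\eps)$.

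We give a deterministic algorithm with $n^{1+\eps}$ cells and ratio $O(1/\eps^2)$ in every metric space, for all $\eps\in[8\log\log n/\log n,\,1]$. We also prove a deterministic lower bound of $\Omega(1/(\eps^2\log^2(2/\eps)))$, which holds in tree metrics even if the optimum is known in advance. Since the line admits ratio $O(1/\eps)$, general metrics are strictly harder than online sorting.
\end{abstract}

\section{Introduction}
\emph{Online sorting}, introduced by Aamand, Abrahamsen, Beretta, and Kleist~\cite{aabk}, asks us to commit each of $n$ arriving reals to its own array cell so that the array ends up nearly sorted. Abrahamsen et al.~\cite{abbkk} extended it to \emph{online metric TSP}. Here, points $x_1,\dots,x_n$ of a metric space arrive one at a time, each with its distances to the earlier points. Each must be stored at once, and permanently, in an empty cell of an array with $m\ge n$ cells. If $z_1,\dots,z_n$ are the stored points from left to right, the \emph{cost} is $\sum_{i<n}d(z_i,z_{i+1})$. The \emph{competitive ratio} compares this with $\OPT$, the length of a shortest path through all the points. The algorithm knows $n$ and $m$, but it knows $\OPT$ only when we say so. Logarithms are in base~2, and $n\ge4$.

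The central question is how the ratio falls as $m$ grows. For $m=n$ it is $\Theta(\sqrt n)$~\cite{aabk,abbkk,bertram}. For $m=(1+\eps)n$, on the line with known range, Nirjhor and Wein~\cite{nw} improved the bound of~\cite{aabk} to $(\eps^{-1}\log n)^{O(\log\log n)}$. Azar, Panigrahi, and Vardi~\cite{apv1} obtained $O(\eps^{-1}\log^2n)$ in that setting, as well as a constant ratio with $O(n\log^2n)$ cells. In general metrics, $(1+\eps)n$ cells give ratio $O(\eps^{-1}\log^3n)$, or $O(\eps^{-1}\log^2n)$ if $\OPT$ is known~\cite{apv2,packing}. With $2^n$ cells, any insertion heuristic can be simulated, which gives $O(\log n)$~\cite{rsl,iw}.

\subsection{Our Results}
We determine the best deterministic ratio with $n^{1+\eps}$ cells up to a factor of $O(\log^2(2/\eps))$.

\begin{theorem}\label{thm:upper}
For $8\log\log n/\log n\le\eps\le1$, there is a deterministic algorithm for online metric TSP that uses at most $n^{1+\eps}$ cells and has competitive ratio $O(1/\eps^2)$ in every metric space. On the real line, ratio $O(1/\eps)$ is achievable.
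\end{theorem}

\begin{theorem}\label{thm:lower}
In the same range of $\eps$, every deterministic algorithm with at most $n^{1+\eps}$ cells has competitive ratio $\Omega\big(1/(\eps^2\log^2(2/\eps))\big)$. This holds in tree metrics, even if $\OPT$ is given in advance.
\end{theorem}

\noindent\textbf{Remark.} Thus a constant deterministic ratio is possible in general metrics exactly when $m\ge n^{1+\Omega(1)}$, whether or not $\OPT$ is known. For $m=n\log^Cn$ with constant $C\ge8$, the best ratio is $\log^{2-o(1)}n$, while on the line with known range it is $O(1)$. We do not close the $\log^2(2/\eps)$ gap, and our lower bound does not cover randomized algorithms. The hidden constants are very large.

\paragraph{Closest Prior Work.}
Azar, Panigrahi, and Vardi~\cite{apv2} proved a deterministic lower bound of $\Omega(1/\eps)$ for $n^{1+\eps}$ cells. Their instance lies on the line and needs $\OPT$ to be unknown. They asked whether a constant ratio is attainable in general metrics, and whether their constant ratio for known $\OPT$ extends beyond the line. Theorem~\ref{thm:upper} attains a constant ratio with polynomial space. Theorem~\ref{thm:lower} shows that knowing $\OPT$ does not allow one with $n^{1+o(1)}$ cells.

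\subsection{Related Work}
Online sorting and TSP have also been studied with stochastic or random-order arrivals~\cite{hu,fk,pt} and with recourse~\cite{dynamic}. They yield both lower bounds~\cite{aabk} and algorithms~\cite{packing} for packing convex polygons online. Our algorithm embeds the input into a tree online. Such embeddings can require exponential distortion~\cite{nr}, but we only need to control the total length of the tree.

\subsection{Our Techniques}
\paragraph{Earlier Algorithms.} The algorithms of~\cite{aabk,nw,apv1,apv2,packing} assign nested \emph{boxes} of the array to nested regions of the space, and we keep this framework. On the line, the boxes for the two halves of an interval can be laid side by side at no extra cost. A general metric offers no such order in advance, and these algorithms pay separately for each of about $\log n$ distance scales.

\paragraph{Our Algorithm.} We add two ideas.

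\textbf{Idea 1:} We \emph{discover lines online}. Joining each point to its nearest predecessor can cost $\Theta(\log n)\cdot\OPT$. We let a point $p$ that pays this price also open a line, on which later points are placed for free according to their distance from $p$. If the optimal tour passes nearly straight through the neighborhood of $p$, this line absorbs part of it. Repeated payments in one place therefore certify extra length in the tour. The result is a growing tree of length $O(\OPT)$ that contracts no distance. We add up the local certificates over nested ``cores'', an idea from Schul's proof~\cite{schul} of Jones's traveling salesman theorem~\cite{jones} in Hilbert space.

\textbf{Idea 2:} We give a piece of the tree of diameter $r$ about $r^{1+\eps}$ cells. The surplus provides spare boxes, so that a new branch of length $r$ finds one within distance $O(r/\eps)$. When the spares run out, demand is passed to larger scales, and it halves every $O(1/\eps)$ scales. These two effects multiply to $1/\eps^2$.

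\paragraph{Our Lower Bound.} The adversary attaches short branches to a segment, and recurses on a branch whenever it has too few empty cells beside it. We show that over $k$ well-separated scales, the algorithm must either pay $\Omega(k^2)$ times the length of the segment or waste a constant factor of space. The waste multiplies over the generations of branches. The use of nested intervals with controlled densities comes from lower bounds for list labeling~\cite{bks}.

\section{Proof of Theorem~\ref{thm:upper}}
A \emph{tree} is a finite acyclic connected union of segments, with its path metric, and $|\T|$ denotes its total length. A tree \emph{grows} when one end of a new segment is glued to any of its points. The theorem follows from two lemmas.

\begin{lemma}\label{lem:embed}
There is a deterministic online algorithm that maintains a growing tree $\T_1\subseteq\T_2\subseteq\cdots$ and irrevocably maps each $x_t$ to a point $\varphi(x_t)\in\T_t$, such that $d(x_s,x_t)\le d_{\T_n}(\varphi(x_s),\varphi(x_t))$ for all $s,t$, and $|\T_n|=O(\OPT)$.
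\end{lemma}

\begin{lemma}\label{lem:place}
Let positive integers $b,N$, a real $L>0$, and an initial tree be given. Suppose the tree grows online, its length never exceeds $L$, and at most $N$ points arrive on it. There is a deterministic algorithm that stores these points in $O(b^3N^{1+1/b})$ cells at cost $O(L+b^2g)$ in the tree metric, where $g$ is the total length added to the initial tree.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming the lemmas]
Let $b=\lceil4/\eps\rceil$ and $M=\lfloor n^{1/b}\rfloor+1$. Run Lemma~\ref{lem:embed}; it suffices to bound the cost in the tree metric. While $|\T_t|=0$, all points coincide and we store them consecutively. After that, an \emph{epoch} is a maximal run of arrivals with the same value of $L=2^{\lceil\log|\T_t|\rceil}$. \emph{Phase} $i$ of an epoch consists of its arrivals numbered $M^{i-1}$ through $M^i-1$, so an epoch has at most $b$ phases. When a phase begins, we give it the next unused subarray and run Lemma~\ref{lem:place} there, with $N=M^i$ and the current tree as the initial tree.

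Since $N^{1/b}\le M$, an epoch with $n'$ arrivals uses $O(b^3M^2n')$ cells. The total is $O(b^3n^{1+\eps/2})$. As $b=O(\log n)$ and $n^{\eps/2}\ge\log^4n$, this is at most $n^{1+\eps}$ for large $n$. For bounded $n$, any placement has constant ratio.

A phase with growth $g$ costs $O(L+b^2g)$, including the step from the preceding subarray. The values of $L$ over all epochs sum to at most $4|\T_n|$, and the values of $g$ over all phases sum to at most $|\T_n|$. So the cost is $O((b+b^2)|\T_n|)=O(\OPT/\eps^2)$.

On the line, we instead take $\T_t=[x_1-a,x_1+a]$, where $a$ is $\max_{s\le t}|x_s-x_1|$ rounded up to a power of two. Then $g=0$ in every phase, and the cost is $O(b\cdot\OPT)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:embed}}

\subsubsection{The Algorithm}
Fix $K=25000$ and $\tau=1/(100K)$. The tree $\T_1$ is the single point $\varphi(x_1)$. A repeated point receives the image of its earlier copy, so we may assume that the points are distinct. Let $\rho(x)$ be the distance from $x$ to the nearest earlier point.

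Some points become \emph{hubs}. A hub $p$ has a radius $R_p=\rho(p)/(3K)$, a segment in the tree, and a set $A_p$ of \emph{members}, initially empty. It \emph{accepts} a later point $x$ if
\begin{equation}\label{eq:accept}
R_p\le d(x,p)\le(1+\tau)R_p\quad\text{and}\quad d(x,y)\le K\,|d(x,p)-d(y,p)|\ \text{ for all }y\in A_p.
\end{equation}
Each point $x$ after the first is handled as follows.
\begin{enumerate}
\item If some hub accepts $x$, choose one such hub $p$ and add $x$ to $A_p$. Let $\varphi(x)$ be the point of $p$'s segment at distance $Kd(x,p)$ beyond $\varphi(p)$.
\item Otherwise $x$ becomes a hub. Glue a segment of length $2\rho(x)$ to the image of a nearest earlier point, and let $\varphi(x)$ be its midpoint.
\end{enumerate}

\subsubsection{Proof of Correctness}
Step 1 is well defined because $K(1+\tau)R_p\le\rho(p)$. Consider the segment of a hub $p$, glued to $\varphi(q)$. By construction and~\eqref{eq:accept}, no distance within $\{q,p\}\cup A_p$ is contracted. A tree path between two images changes segments only at images of such points. The triangle inequality now shows that $\varphi$ contracts no distance.

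\subsubsection{Cost Analysis}
We must show that $\sum_pR_p=O(\OPT)$, summing over hubs. Join every two input points by a segment whose length is their distance, and extend $d$ to the resulting metric graph. Let $\Gamma$ be a closed tour of the input in this graph, parametrized by length, with $|\Gamma|\le2\,\OPT$. All balls are closed. Put $\eta=\tau/2000$.

The \emph{scale} of a hub $p$ is $\lfloor\log R_p\rfloor$. Distinct hubs satisfy $d(p,q)\ge3K\min(R_p,R_q)$, so
\begin{equation}\label{eq:sep}
\text{the balls $B(p,4R_p)$ of hubs of the same scale are pairwise disjoint.}
\end{equation}
Follow $\Gamma$ from $p$ in each direction until the distance from $p$ first reaches $3R_p$. This happens because an earlier point lies at distance $\rho(p)$. Call the two arcs the \emph{arms} $\Gamma_p^-$ and $\Gamma_p^+$. The hub is \emph{straight} if
\begin{equation}\label{eq:straight}
d(z,z')\ge d(z,p)+d(p,z')-\eta R_p\qquad\text{for all }z\in\Gamma_p^-,\ z'\in\Gamma_p^+,
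\end{equation}
and \emph{bent} otherwise.

\begin{claim}
The radii of the bent hubs sum to $O(\OPT)$.
\end{claim}
\begin{proof}
Process the bent hubs by decreasing radius, marking positions on $\Gamma$. If the arms of $p$ contain no mark, \emph{select} $p$, and mark $p$ together with a pair $z,z'$ violating~\eqref{eq:straight}. This lengthens the inscribed polygon through the marks by at least $\eta R_p$. So the selected radii sum to at most $|\Gamma|/\eta$.

Charge each unselected hub to a mark that was on its arms when it was processed. By~\eqref{eq:sep}, a mark made by $q$ is charged by at most one hub per scale, and these scales are at most that of $q$. Its total charge is therefore at most $4R_q$.
\end{proof}

Split the straight hubs into $O(1)$ classes according to their scale modulo a large constant. We can ensure that if $p,q$ are in the same class and $q$ has smaller scale, then $6R_q\le\eta R_p$. Fix a class, and choose $r_p\in[2R_p,3R_p]$ uniformly and independently for its hubs.

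Discard $q$ if $|d(p,q)-r_p|\le r_q$ for some $p$ of larger scale in the class. By~\eqref{eq:sep}, each scale has at most one candidate $p$, and it causes a discard with probability at most $6R_q/R_p$. These probabilities sum to less than $1/2$. Fix a choice for which the retained hubs carry at least half of the class's $\sum R_p$.

The \emph{cores} $B(p,r_p)$ of the retained hubs are pairwise nested or disjoint. The \emph{children} of $p$ are the maximal cores of smaller scale inside its core. Let $\own(p)$ be the length of the part of $\Gamma$ that lies in the core of $p$ and in none of its children. These parts are disjoint, so $\sum_p\own(p)\le|\Gamma|$.

\begin{claim}\label{cl:local}
Every retained hub $p$ satisfies $\own(p)\ge\eta R_p$ or $\sum_{q\text{ child of }p}r_q\ge r_p+\eta R_p$.
\end{claim}

The claim gives
\[
r_p\le\frac3\eta\own(p)+\frac1{1+\eta/3}\sum_{q\text{ child of }p}r_q .
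\]
Each hub is a child at most once, so summing over $p$ yields $\sum_pr_p=O(|\Gamma|/\eta^2)$. This proves Lemma~\ref{lem:embed}, once the claim is established.

\begin{proof}[Proof of Claim~\ref{cl:local}]
Suppose both inequalities fail. Write $R,r,\Gamma^\pm$ for $R_p,r_p,\Gamma_p^\pm$, and call $u(z)=d(z,p)$ the \emph{height} of $z$.

\emph{A cover.} Cover the part of $\Gamma$ in the core by the children and by finitely many \emph{filler} balls of total diameter $\own(p)$, where the diameter of a ball means twice its radius. This is possible because the part outside the children is a finite union of arcs. Every ball of the cover has diameter at most $\eta R$.

The \emph{shadow} of a ball $B(z,s)$ is the interval $[u(z)-s,u(z)+s]$. It contains the height of every point of the ball. Let $N(t)$ be the number of shadows containing $t$, so that $\int N\le2r+3\eta R$. For $t\in[2\eta R,r]$, both arms reach height $t$, and by~\eqref{eq:straight} no ball covers both at that height. Hence $N(t)\ge2$ there, and
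\[
\int(N-2)_+\le7\eta R .
\]

\emph{A good height.} We choose $t\in[R+\tau R/4,\,R+3\tau R/4]$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\int_{t-a}^{t+a}(N-2)_+\le a/10$ for every $a>0$;
\item $t$ is in the shadow of no filler ball;
\item for each ball of the cover, of radius $s$, both ends of its shadow are farther than $s/100$ from $t$.
\end{enumerate}
The Hardy--Littlewood maximal inequality states that, for integrable $f\ge0$, the set of $t$ with $\sup_{a>0}\frac1{2a}\int_{t-a}^{t+a}f>\alpha$ has measure at most $\frac3\alpha\int f$. So (i) excludes measure at most $420\eta R$. Condition (ii) excludes at most $\eta R$. The shadows that matter for (iii) lie in $[R,(1+\tau)R]$, so their total length is at most $2\tau R+7\eta R\le3\tau R$. Each excludes $2\%$ of its length. Altogether less than $\tau R/2$ is excluded, so $t$ exists.

By (iii), $N$ is constant near $t$, and then (i) gives $N(t)=2$. So one ball $D^-$ covers all points of $\Gamma^-$ at height $t$, another ball $D^+$ does so for $\Gamma^+$, and no other shadow contains $t$. By (ii), both balls are children.

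\emph{A refused hub.} The centers of $D^-$ and $D^+$ arrived after $p$, since they are closer to $p$ than $\rho(p)$. They satisfy the first condition in~\eqref{eq:accept}, yet they became hubs. So each violates the second condition for some earlier member of $p$.

The members of $p$ are pairwise within $K\tau R=R/100$. By~\eqref{eq:straight}, the portions of the two arms at height at least $0.9R$ are at least $1.7R$ apart. So all members are at distance at least $R/2$ from one of these portions, say that of $\Gamma^+$. Let $x$ be the center of $D^-$, and let $y$ be an earlier member with $d(x,y)>K|u(x)-u(y)|$. Put
\[
\delta=d(x,y)\le3R,\qquad w=\delta/K,\qquad Z=[t-3w,t+3w]\subseteq[0.9R,1.1R].
\]
The radius of $D^-$ is at most $3R_x=\rho(x)/K\le w$. Hence $|u(y)-t|<2w$.

Consider the balls of the cover, other than $D^+$, whose shadows meet $Z$. By (iii) and the bound for $D^-$, each has radius at most $300w$. So their shadows lie in $[t-603w,t+603w]$. By (i), their diameters sum to at most $2500w=\delta/10$. We conclude that
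\begin{equation}\label{eq:short}
\text{an arc of $\Gamma$ with heights in $Z$ that avoids $D^+$ has diameter at most $\delta/10$.}
\end{equation}

\emph{A third arc.} Each arm $\Gamma^\pm$ contains an arc $\gamma^\pm$ whose set of heights is exactly $Z$. The arc $\gamma^-$ avoids $D^+$ and meets $D^-$, so it stays within $\delta/10+w$ of $x$.

Let $\gamma$ follow $\Gamma$ from $y$ until its height first reaches an end of $Z$. The ball $B(y,0.35R)$ misses $D^+$, and $\delta/10\le0.3R$. So by~\eqref{eq:short}, $\gamma$ cannot leave this ball, and it stays within $\delta/10$ of $y$.

Thus $\gamma$ and $\gamma^-$ both avoid $D^+$ and are more than $\delta/10$ apart. Both are at least $0.2R$ from $\gamma^+$. So no ball of the cover meets two of the three arcs. All three attain every height in a subinterval of $Z$ of length $w$, and $N\ge3$ there. This contradicts (i) with $a=3w$.
\end{proof}

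\subsection{Proof of Lemma~\ref{lem:place}}

\subsubsection{The Algorithm}
Rescale so that $L=Nb^2$. Replace the initial tree by a path of length at most $2L$ that traces its Euler tour. Points and new segments on the initial tree go to any corresponding position on the path. This decreases no distance. Root the resulting growing tree at an end of the path, and let $u(x)\le3L$ denote depth.

Let $\sigma=\lceil\log(12b)\rceil$, and let $J$ be the least integer with $2^{J-\sigma}>43L$.

\textbf{Clusters.} At level $j\in\{0,\dots,J\}$, a point $x$ has \emph{index} $i=\lfloor u(x)/2^j\rfloor$. Its \emph{anchor} is its ancestor at depth $\max(0,(i-1)2^j)$. For $j\ge1$, a level-$j$ \emph{cluster} consists of all input points with a given index and anchor. At level $0$, each input point is its own cluster.

A level-$j$ cluster has diameter at most $4\cdot2^j$, and there is only one at level $J$. Each level-$(j-1)$ cluster is contained in a level-$j$ cluster, its \emph{parent}. The children of a cluster of index $i$ have index $2i$ or $2i+1$. For each of these two indices, the first child to appear is \emph{primary}, and any others are \emph{secondary}.

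\textbf{Boxes and layouts.} A level-$j$ \emph{box} is a subarray of $W_j=2^{1+j+\lfloor j/b\rfloor}$ cells. A level-$(j+1)$ box can be used as a \emph{pool} of $c_j=W_{j+1}/W_j\in\{2,4\}$ level-$j$ boxes.

Each cluster has a \emph{layout}, a subarray whose size depends only on its level. At level $0$ it is one cell, which stores the point. At level $j\ge1$ it consists, from left to right, of:
\begin{itemize}[nosep]
\item room for the layout of the primary child of even index;
\item room for the layout of the primary child of odd index;
\item three \emph{spare} boxes of level $j-\sigma$, if $j\ge\sigma$.
\end{itemize}
The whole array is the layout of the level-$J$ cluster.

\textbf{Requests.} When a point arrives, we process its new clusters from the top down. A primary cluster uses the room reserved for it. A secondary cluster of level $j$ \emph{requests} a level-$j$ box from its ancestor $A$ at level $j+\sigma$, and puts its layout there.

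A cluster $A$ of level $j+\sigma$ serves requests first from its spare boxes and then from its current pool. If it has no free box, it first requests a level-$(j+1)$ box from its parent and uses that as its new pool.

\subsubsection{Proof of Correctness}
A level-$j$ layout fits in a level-$j$ box. Indeed, its size divided by $2^j$ is
\[
1+3\sum_{i=\sigma}^{j}\frac{W_{i-\sigma}}{2^i}\le1+6\cdot2^{-\sigma}\cdot2b\cdot2^{\lfloor j/b\rfloor}\le\frac{W_j}{2^j}.
\]
The array has at most $W_J=O((bL)^{1+1/b})=O(b^3N^{1+1/b})$ cells. It remains to check that no request goes above level $J$.

Decompose the final tree into downward paths, starting with a longest root path and recursing on the subtrees that hang off it. The path through any point then continues to a deepest descendant of that point. The first path is at least as long as the initial path, so the others have total length at most $g$.

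Call a cluster of level $j\ge1$ \emph{young} if its anchor is on one of these other paths, at most $20\cdot2^j$ below the top of that path. Such a path has length at least $2^j$, and it accounts for at most $21$ young clusters at level $j$. Therefore
\begin{equation}\label{eq:young}
\sum_{C\text{ young}}2^{\mathrm{level}(C)}\le42g .
\end{equation}

\begin{claim}\label{cl:fork}
Let two clusters of level $j\ge1$ have anchors neither of which is an ancestor of the other. If the lowest common ancestor of the anchors is within $20\cdot2^j$ of both, then one of the clusters is young.
\end{claim}
\begin{proof}
The anchors lie on different paths. One of these paths does not continue through the common ancestor, so it starts there or lower.
\end{proof}

Siblings of level $j\ge1$ with the same index have distinct anchors of equal depth, at most $2\cdot2^j$ below their parent's anchor. So all but at most one of them are young. Let $e_j$ be the number of secondary clusters at level $j$. Since $e_0\le N$, we get
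\[
E:=\sum_je_j2^j\le42g+N\le43L .
\]

Let $q_j$ be the number of requests for level-$j$ boxes. A cluster that receives $q$ of them opens $\lceil(q-3)_+/c_j\rceil\le q/c_j$ pools. Thus $q_0=e_0$ and $q_{j+1}\le e_{j+1}+q_j/c_j$, which gives
\begin{equation}\label{eq:requests}
q_j2^j\le\sum_{i\le j}e_i2^i\cdot2^{\lfloor i/b\rfloor-\lfloor j/b\rfloor}\le E,\qquad\sum_jq_j2^j\le2bE .
\end{equation}
This holds at every moment of the execution. So a level-$j$ request has $2^j\le43L<2^{J-\sigma}$, as required.

\subsubsection{Cost Analysis}
The \emph{strand} of a secondary cluster, or of the top cluster, is the sequence of points reached from it through primary children only. The strands partition the input, and each is stored in order of increasing depth.

\begin{itemize}
\item \textbf{Cost along strands.} Let $x,y$ be consecutive in a strand, and let their lowest common ancestor have depth $u(x)-e$. Their distance is $u(y)-u(x)+2e$. Over all strands, the terms $u(y)-u(x)$ sum to at most $3L+E$. This also accounts, up to $O(N)$, for all pairs with $e\le\max(10,u(y)-u(x))$.

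For any other pair, choose $j\ge1$ with $5\cdot2^j\le e<10\cdot2^j$. The level-$j$ anchors of $x$ and $y$ are in different branches below the common ancestor, and within $2e$ of it. By Claim~\ref{cl:fork}, one of the two level-$j$ clusters is young, and we charge $e$ to it. A cluster is charged only when the strand through its primary descendants enters or leaves it, so at most twice. By~\eqref{eq:young}, all strands together cost $O(L)$.

\item \textbf{Cost of requests.} The layout of a cluster $A$ contains only points of $A$, and so does every box that $A$ hands out. Each spare box of $A$ is preceded in this layout by the first point of $A$. So splicing the contents of a spare box into the surrounding sequence adds at most their own cost plus $2\operatorname{diam}(A)$. Concatenating the boxes in a pool of $A$ adds at most $\operatorname{diam}(A)$ per box.

By induction on the nesting of boxes, the total cost is at most that of the strands plus $8\cdot2^{j+\sigma}$ for each level-$j$ request. By~\eqref{eq:requests}, the latter terms sum to $O(b^2E)=O(b^2g+b^2N)$.
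\end{itemize}
Since $b^2N=L$, the total is $O(L+b^2g)$. This proves Lemma~\ref{lem:place}.

\section{Proof of Theorem~\ref{thm:lower}}
We reduce the theorem to a game on one segment. Let $k$ be a sufficiently large integer, and put
\[
\lambda=k^{10},\qquad T=\lambda^{k+1},\qquad r_j=\lambda^{-j}.
\]
For $0\le j\le k$, the level-$j$ \emph{nodes} are the intervals $((i-1)r_j,ir_j]\subseteq(0,1]$. Level-$k$ nodes are \emph{leaves}, and their midpoints are \emph{sites}.

The state of the game is a sequence of \emph{gaps}. A gap $g$ has a \emph{mass} $s(g)\ge0$ and two \emph{ends}, each of which is a site or $0$. Its \emph{span} is the closed interval between its ends, and $\ell(g)$ is the length of the span. Initially there is one gap, with both ends at $0$.

At any time, the algorithm may \emph{split} a gap with ends $\alpha,\beta$ into two gaps with ends $\alpha,x$ and $x,\beta$, without increasing the total mass. The \emph{cost} is $\sum_g\ell(g)$, which never decreases. From time to time the adversary gets a \emph{turn}, in which it puts an \emph{item} at a site. Two promises hold at the start of every turn:
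\begin{enumerate}[label=(P\arabic*)]
\item The gaps whose spans meet $(0,1]$ have total mass less than $8$.
\item Each item can be assigned gaps that have an end at its site and have total mass at least $1/T$, with each end of each gap serving at most one item.
\end{enumerate}

\begin{lemma}\label{lem:game}
The adversary has a strategy that forces cost $\Omega(k^2)$ within $T$ turns.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower} assuming Lemma~\ref{lem:game}]
We may assume that $\eps$ is below a small absolute constant, and hence that $n$ is large. Let $k$ be the largest integer for which $\log(2T)\le1/(4\eps)$. Then $k=\Theta(1/(\eps\log(1/\eps)))$ and $k\le\log n$. Set
\[
G=\lceil\eps\log n\rceil,\qquad B=\left\lfloor\frac{n-1}{k^2(2T)^G}\right\rfloor,\qquad S_i=B\,(8T)^{G-i}.
\]
We have $(2T)^G\le\sqrt n$, so $B\ge1$. Moreover, $S_0\ge4^Gn/(4k^2)\ge n^{1+2\eps}/(4k^2)>n^{1+\eps}$.

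\emph{The instance.} We build a tree from segments of \emph{generations} $0,\dots,G$, where generation $i$ has length $(2T)^{-i}$. We start with one segment of generation $0$, rooted at one end. Each segment is identified with $[0,1]$, with $0$ toward the root, and its children are glued at its sites.

Put dummy copies of the root just outside both ends of the array. This raises the cost by at most $4$. An \emph{array gap} is the possibly empty run of empty cells between two consecutive stored points. It \emph{touches} a segment $H$ if one of these two points lies on $H$ or on a descendant of $H$. A segment of generation $i$ is \emph{poor} if the array gaps touching it contain fewer than $S_i$ cells in total.

A \emph{round} starts at the generation-$0$ segment, which is always poor. While the current segment has generation less than $G$, we move to a poor child if there is one. Otherwise we glue a new child, which is poor, and move to it. On reaching generation $G$, we present $B$ copies of the far end of the current segment. Since this segment is poor, some copy is stored between two points that are not on it. So every round raises the cost by at least $2(2T)^{-G}$.

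\emph{The games.} To choose where to glue children on a segment $H$ of generation $i<G$, project all stored points to their nearest points on $H$. Regard each array gap as a gap whose mass is its number of cells divided by $TS_{i+1}$. Storing a point is then a split, and gluing a child is a turn.

At a turn, $H$ is poor and none of its children is, which gives (P1) and (P2). We place the first $T$ children by Lemma~\ref{lem:game} and any others arbitrarily. By (P1) and (P2), $H$ never gets more than $16T$ children. Call $H$ \emph{full} if it gets at least $T$.

\emph{The cost.} Stop after $k^2(2T)^G$ rounds, or as soon as a round ends with tree length $\mathcal L\ge3$. Then $\mathcal L\le4$, and at most $n-1$ points have been presented. In the first case the cost is at least $2k^2$.

In the second case, let $F$ be the total length of the full segments. The children of $H$ have total length at most $|H|/2$ if $H$ is not full, and at most $8|H|$ otherwise. So $\mathcal L\le1+\mathcal L/2+8F$, which gives $F\ge1/16$. A tree distance is the sum of its projections onto the segments. By Lemma~\ref{lem:game}, the cost is therefore $\Omega(k^2F)=\Omega(k^2)$.

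Finally, repeat the last point until one arrival remains. Put the final point at the end of a new segment glued to the root. If this segment has length $0$, then $\OPT\le2\mathcal L\le8$. By continuity we can choose its length so that $\OPT=10$ exactly, and we may announce this value at the start. The additional points do not lower the cost, so the ratio is $\Omega(k^2)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:game}}
We may assume that the cost stays at most $k^2$. If it ever exceeds this, the adversary has won and plays arbitrarily.

\subsubsection{The Strategy}
Put $\Lambda=k^5$, $\theta_j=\Lambda r_j$, and $\kappa=100/k$. A gap is \emph{$j$-heavy} if its mass exceeds $\theta_j$. It is \emph{$j$-medium} if its mass is in $(\theta_{j+1},\theta_j]$, and \emph{$j$-light} if its mass is at most $\theta_{j+1}$. A level-$j$ node is \emph{clear} if no $j$-heavy gap has an end within distance $kr_j$ of it. The \emph{subnodes} of a level-$j$ node are the level-$(j+1)$ nodes inside it.

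\textbf{Values.} Let $I$ be an interval that is a union of leaves. Let $f(g,I)$ be the fraction of the span of $g$ that lies in $I$; this is $0$ or $1$ if $\ell(g)=0$. Let $\len(I)=\sum_g\ell(g)f(g,I)$, and let $n(I)$ be the number of items in $I$. Define the additive function
\[
v_j(I)=\sum_g\omega_j(g)f(g,I)+\frac{\len(I)}{k^2}-\frac{n(I)}T,\qquad
\omega_j(g)=\begin{cases}2/T&\text{if $g$ is $j$-heavy,}\\2s(g)&\text{otherwise.}\end{cases}
\]
The \emph{density} of a level-$j$ node $J$ is $v_j(J)/r_j$. At the start of every turn,
\begin{equation}\label{eq:value}
v_j(I)\ge\frac{\len(I)}{2k^2}\ge0,\qquad\text{and for $j<k$,}\qquad v_j(I)-v_{j+1}(I)\ge\sum_{g\ j\text{-medium}}s(g)f(g,I).
\end{equation}
The second inequality holds because $\theta_{j+1}\ge2/T$. For the first, consider an item in $I$ and the gaps assigned to it by (P2). If one of them has its other end outside $I$, it overlaps $I$ in length at least $r_k/2$, and half of its contribution to $\len(I)/k^2$ is at least $1/T$. Otherwise they all lie in $I$, and half of their total weight $\omega_j$ is at least $1/T$. Either way the item is paid for, and no amount is used twice.

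\textbf{Charges.} Suppose $g$ is split into $g'$ and $g''$. The \emph{price} of the split is $\pi=\ell(g')+\ell(g'')-\ell(g)\ge0$. Put $D_0=20\kappa$ and
\[
\psi(g)=\min\Big(\ell(g),\sqrt{s(g)\ell(g)/D_0}\Big),\qquad
\chi_j(g)=\begin{cases}(\ell(g)-kr_j)_+&\text{if $g$ is $j$-heavy,}\\0&\text{otherwise.}\end{cases}
\]
Associate with the split the quantities
\[
z=2\pi+\psi(g)-\psi(g')-\psi(g''),\qquad y_j=2\pi+\chi_j(g)-\chi_j(g')-\chi_j(g'').
\]
As functions of mass and length, $\psi$ and $\chi_j$ are monotone, superadditive, and $1$-Lipschitz in the length. Hence $z\ge\pi$ and $y_j\ge\pi$. Summed over all splits, each of them telescopes to at most twice the cost. For $1\le j<k$, define the nondecreasing counter
\[
Q_j=\sum_{\text{splits of $j$-medium gaps}}z+\frac1k\sum_{\text{all splits}}y_j .
\]
A gap is $j$-medium for at most one $j$, so
\begin{equation}\label{eq:budget}
\sum_jQ_j\le4\cdot\text{cost}.
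\end{equation}

\textbf{Calls.} The adversary runs a recursive procedure, making all decisions at the start of a turn. Whenever no call is open, it calls a clear level-$1$ node of density at most $34$.

Consider a call on a clear level-$j$ node $J$, and let $\phi$ be the density of $J$ when the call begins. A subnode is \emph{thin} if its current density is at most $\phi-\kappa$.
\begin{enumerate}
\item If $j=k$, put an item at the site of $J$, and return at the next turn.
\item If $j<k$ and $J$ has a clear thin subnode, call that subnode and then return.
\item Otherwise the call is \emph{steady}. Repeat the following as long as $Q_j$ has grown by less than $r_j/10$ since the call began. If there is a clear thin subnode, call it. If not, make a \emph{plain} call, to a clear subnode in the middle fifth of $J$ with density at most $\phi+400\kappa$.
\end{enumerate}
In addition, a call at level $j+1$ \emph{times out} once it has placed $\lceil\kappa r_jT\rceil$ items. It then returns, and all calls inside it are closed. Note that every call has $0\le\phi\le34+400\kappa k<5\cdot10^4$.

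\subsubsection{Proof of Correctness}
We show that the required nodes exist.

\begin{claim}\label{cl:clear}
Let $j<k$, and let $W$ be an interval of leaves inside a level-$j$ node. Suppose that, at the start of a turn, $v_j(W)\le10^5r_j$ and no $j$-heavy gap has an end in $W$. Then only $O(\lambda/k^2)$ of the level-$(j+1)$ nodes contained in $W$ are not clear.
\end{claim}
\begin{proof}
Consider a $(j+1)$-heavy gap with an end in $W$, farther than $\Lambda r_{j+1}$ from the boundary of $W$. It is $j$-medium, and it either lies in $W$ or overlaps $W$ in length at least $\Lambda r_{j+1}$. By~\eqref{eq:value}, there are at most
\[
\frac{v_j(W)}{\theta_{j+1}}+\frac{\len(W)}{\Lambda r_{j+1}}=O(k^2\lambda/\Lambda)
\]
such gaps. Each prevents $O(k)$ nodes from being clear. All other ends of $(j+1)$-heavy gaps affect only the $O(\Lambda)$ nodes nearest the boundary of $W$.
\end{proof}

By (P1), no $0$-heavy gap meets $(0,1]$, and $v_0((0,1])\le16+1$. So at least half of the level-$1$ nodes have density at most $34$, and by Claim~\ref{cl:clear} one of these is clear. The next claim handles plain calls.

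\begin{claim}\label{cl:steady}
Whenever a steady call on a level-$j$ node $J$ needs to make a plain call, a suitable subnode exists. Moreover, at that moment the steady call has placed at most $37\kappa r_jT$ items in the middle fifth of $J$.
\end{claim}
\begin{proof}
Write $r=r_j$, and use heavy, medium, and light with respect to $j$. Let $t_0$ be the start of the call and $t$ the present moment. Let $aT$ be the number of items placed in the middle fifth since $t_0$. Since $Q_j$ has grown by less than $r/10$, the splits between $t_0$ and $t$ satisfy
\begin{equation}\label{eq:quiet}
\sum\pi\le\sum y_j<kr/10,\qquad\sum_{\text{medium splits}}\pi\le\sum_{\text{medium splits}}z<r/10 .
\end{equation}
We will use two simple facts. The descendants of a gap form a polygonal path that covers its span. This path leaves the span by no more than the total price of the splits that produced it.

\emph{The state at $t_0$.} No clear subnode is thin. By Claim~\ref{cl:clear} and~\eqref{eq:value}, every union $U$ of subnodes has
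\[
v_{j+1}(U)\ge(\phi-\kappa)|U|-O(r/k^2).
\]
Since $v_j(J)=\phi r$, it follows that at $t_0$,
\begin{equation}\label{eq:start}
\sum_{g\text{ medium}}s(g)f(g,J)\le2\kappa r,\qquad v_j(W)\le\phi|W|+2\kappa r\quad\text{for every interval of leaves }W\subseteq J.
\end{equation}
For the second bound, take $U$ to be the union of the subnodes disjoint from $W$.

\emph{A window.} By~\eqref{eq:value} and~\eqref{eq:quiet}, $\len(J)=O(k^2r)$ at time $t$. A span containing a leaf boundary also contains the adjacent half of each neighboring leaf. By averaging, there are leaf boundaries in the second and in the fourth fifth of $J$ that each lie in $O(k^2)$ spans at time $t$. Let $W$ be the interval between them. We bound the contributions to $v_j(W)$ at time $t$ according to the type of each gap's ancestor.

\emph{Heavy gaps.} Let $g$ be heavy at $t_0$. Its ends are farther than $kr$ from $J$, since $J$ was clear. If its span misses $J$, then by~\eqref{eq:quiet} so do its descendants.

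Otherwise its span covers $J$. Suppose a descendant that meets $J$ is not heavy, or has an end in $J$. Then we can cut the path of descendants at a point of $J$ without cutting through a heavy gap. Both parts are longer than $kr$. If $\pi_g$ is the total price of the splits involved, the values $\chi_j$ of the descendants sum to at most $\ell(g)+\pi_g-2kr$. These splits then have $\sum y_j\ge kr$, contradicting~\eqref{eq:quiet}.

So every descendant of $g$ that meets $J$ is heavy and covers $J$. In particular, no heavy gap has an end in $W$ at time $t$. The descendants of heavy gaps contribute $O(k^2/T)$ to the first sum in $v_j(W)$.

\emph{Medium gaps.} Let $g$ be medium at $t_0$. Follow its descendants until they become light or time $t$ is reached, and call the resulting gaps its \emph{pieces}. Let $\mu_g$ be the sum of $s(g')f(g',W)$ over the pieces $g'$. The pieces arise from medium splits only. Let $\pi_g\le z_g$ be the sums of $\pi$ and $z$ over those splits. We claim that
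\begin{equation}\label{eq:medium}
\mu_g\le2s(g)f(g,J)+6D_0z_g .
\end{equation}
This is immediate if $g$ lies in $J$ or has mass zero. If $g$ does not lie in $J$ and overlaps it in length less than $r/10$, then no piece reaches $W$, by~\eqref{eq:quiet}.

In the remaining case, write $s,\ell$ for $s(g),\ell(g)$. By~\eqref{eq:start}, $D:=s/\ell\le D_0$, so $\psi(g)=\sqrt{s\ell/D_0}$. Let $\ell_{\rm in}$ and $\ell_{\rm out}$ be the total lengths of the pieces inside and outside $W$. Then $\ell_{\rm in}+\ell_{\rm out}=\ell+\pi_g$. Since the pieces cover the span of $g$, we also have $\ell_{\rm in}\le\ell f(g,J)+\pi_g$. By Cauchy--Schwarz and AM--GM,
\begin{align*}
\sqrt{D_0}\sum_{g'}\psi(g')&\le\sqrt{\mu_g\ell_{\rm in}}+\sqrt{(s-\mu_g)\ell_{\rm out}}\\
&\le\frac{\mu_g}{4\sqrt D}+\ell_{\rm in}\sqrt D+\frac{s-\mu_g}{2\sqrt D}+\frac{\ell_{\rm out}\sqrt D}2
=\sqrt{s\ell}+\frac{\pi_g\sqrt D}2-\frac{\mu_g-2D\ell_{\rm in}}{4\sqrt D}.
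\end{align*}
Therefore
\[
z_g=2\pi_g+\psi(g)-\sum_{g'}\psi(g')\ge\frac{\mu_g-2D\ell_{\rm in}}{4\sqrt{DD_0}} .
\]
So $\mu_g\le2D\ell_{\rm in}+4D_0z_g$, and~\eqref{eq:medium} follows. Summing it and using~\eqref{eq:quiet} and~\eqref{eq:start} gives $\sum_g\mu_g\le16\kappa r$.

\emph{Light gaps.} Call a gap a \emph{seed} if it is light at $t_0$ or is a light piece. If the descendants of a seed at time $t$ meet $W$ without lying inside $W$, then one of them contains an end of $W$. So there are $O(k^2)$ such seeds, of total mass $O(k^2\theta_{j+1})=O(r/k^3)$. Every other seed whose descendants meet $W$ lies inside $W$ itself. Its mass is thus already counted in $v_j(W)$ at time $t_0$, or in some $\mu_g$.

\emph{Conclusion.} The term $\len(W)/k^2$ has grown by at most $r/(10k)$. Adding the contributions above to~\eqref{eq:start}, and recalling that mass is counted twice in $v_j$, we find that at time $t$,
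\[
v_j(W)\le\phi|W|+35\kappa r-a .
\]
So Claim~\ref{cl:clear} applies to $W$. Since no clear subnode is thin at time $t$, we obtain
\[
\sum_{\text{subnodes }I\subseteq W}\big(v_{j+1}(I)-(\phi-\kappa)|I|\big)_+\le v_j(W)-(\phi-\kappa)|W|+O(r/k^2)\le37\kappa r-a .
\]
This shows that $a\le37\kappa r$. It also shows that fewer than $\lambda/10$ subnodes in $W$ have density above $\phi+400\kappa$. The middle fifth contains at least $\lambda/5-2$ subnodes, and only $O(\lambda/k^2)$ of them are not clear. So a suitable subnode exists.
\end{proof}

\subsubsection{Cost Analysis}
Each item is placed by a chain of calls at levels $1,\dots,k$. Along the chain, $\phi$ starts at most $34$ and ends nonnegative. It rises by at most $400\kappa$ at a plain call, and it falls by at least $\kappa$ at every other step. If the chain contains $P$ plain calls, then
\[
34+400\kappa P-\kappa(k-1-P)\ge0,
\]
so $P\ge k/802$.

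By Claim~\ref{cl:steady} and the time-out rule, a steady call at level $j$ places at most $39\kappa r_jT$ items through its plain calls. Summing over the $T$ items gives
\begin{equation}\label{eq:many}
\sum_{\text{steady calls}}r_{\rm level}\ge\frac{k}{802\cdot39\kappa}=\Omega(k^2).
\end{equation}
We bound the same sum from above, according to how each call ends.
\begin{itemize}
\item \textbf{Calls that are cut short.} There are at most $1/(\kappa r_j)$ time-outs at level $j+1$, and each closes calls whose nodes have total length at most $2r_{j+1}$. Over all levels this is $O(k/(\kappa\lambda))=O(1)$. The calls still open after $T$ turns add $O(1)$.
\item \textbf{Calls that finish.} During every other steady call at level $j$, the counter $Q_j$ grows by at least $r_j/10$. Calls at the same level do not overlap in time. By~\eqref{eq:budget}, these calls contribute at most $40$ times the cost.
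\end{itemize}
Comparing with~\eqref{eq:many} shows that the cost is $\Omega(k^2)$. This proves Lemma~\ref{lem:game}, and with it Theorem~\ref{thm:lower}.

\end{document}
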